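\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{maintheo}{Main Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{TRAVELING WAVES OF THE POROUS MEDIUM EQUATION IN A SHEAR FLOW:
OPTIMAL SPEEDS AND SMOOTHNESS OF THE FREE BOUNDARY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the traveling waves of the porous medium equation advected by a periodic
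mean-zero shear flow $\alpha$, in every dimension and for every exponent. A wave of speed $c$
exists if and only if $c>0$, and it is unique up to translations. For $c>c_*=-\min\alpha$, the
range in which Monsaingeon, Novikov and Roquejoffre constructed waves, we prove that the
pressure is non-degenerate and that the free boundary is a $C^\infty$ graph, so that it has no
corners. This range is optimal: for $c<c_*$ the pressure has an infinite tail of size $1/|x|$,
and for $c=c_*$ it cannot have a non-degenerate front. In two dimensions we give a necessary and
sufficient condition on $\alpha$ for the wave of speed $c_*$ to have a front at all. The free
boundary disappears completely below a second threshold $c^\sharp\in(0,c_*)$, given by a
max-min formula.
\end{abstract}

\section{Introduction}
The advection-diffusion equation
\begin{equation}
\partial_tT-\Delta(T^{m+1})+\alpha(y)\partial_xT=0
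\tag{AD-E}\label{eq:ADE}
\end{equation}
describes a temperature $T\geq0$ which diffuses with conductivity proportional to $T^m$ and is
carried by the shear flow $(\alpha(y),0)$. Throughout the paper $m>0$, $d=n+1\geq2$, and $(x,y)$
lies in the cylinder $D=\R\times\T$, where $\T=\R^n/\mathbb{Z}^n$. The function
$\alpha\in C^\infty(\T)$ is non-constant and has mean zero, so that
$$
c_*:=-\min\alpha>0.
$$

Without the flow, \eqref{eq:ADE} is the Porous Medium Equation \cite{V}, whose free boundaries
are well understood. Their Lipschitz and $C^{1,\gamma}$ regularity was studied in \cite{CVW,CW},
and their smoothness under non-degeneracy or flatness assumptions in \cite{DH,Ko,KKV}. Liu, Wang
and Zhou \cite{LWZ} recently showed that monotonicity in a cone of directions is enough for
smoothness outside the initial support. These results do not allow a shear flow.

We look for solutions $T=v(x+ct,y)$. Set
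$$
\beta(y):=c+\alpha(y),\qquad \theta:=\frac1{m+1},\qquad \sigma:=\frac1m,\qquad
\kappa:=\frac{m+1}m=\frac1{1-\theta}.
$$
The function $u=v^{m+1}$ should solve
\begin{equation}
\A u:=\Delta u-\partial_x(\beta u^\theta)=0,
\label{eq:u}
\end{equation}
and where it is positive the pressure $p=\kappa v^m=\kappa u^{1/\kappa}$ solves
\begin{equation}
\Phi(p):=-mp\Delta p+\beta p_x-|\nabla p|^2=0.
\label{eq:p}
\end{equation}
\begin{defi}
A wave of speed $c\in\R$ is a continuous function $u\geq0$, $u\not\equiv0$, which solves
\eqref{eq:u} in the sense of distributions on $D$ and tends to $0$ uniformly as $x\to-\infty$.
We use the same name for its pressure. The wave has a front if it vanishes on some half cylinder
$\{x\leq x_1\}$.
\end{defi}
No monotonicity is assumed, and nothing is assumed as $x\to+\infty$.

For $d=2$, $m\neq1$ and $c>c_*$, Monsaingeon, Novikov and Roquejoffre \cite{MNR} constructed a
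wave with a front, such that $p\sim cx$ at $+\infty$ and $\{p>0\}=\{x>I(y)\}$ with $I$ upper
semi-continuous. They proved that $I$ is Lipschitz \emph{if} $p$ is non-degenerate, meaning that
$\inf_{\{p>0\}}p_x>0$, and they proved uniqueness for certain positive approximations of the
wave. The simulations of Monsaingeon \cite{M} support non-degeneracy, and also suggest that the
free boundary has corners for some values of $m$. Kim and Zhang \cite{KZ} developed a local
$C^{1,\gamma}$ theory for the equation with a drift. It shows that $I$ is $C^{1,\gamma}$, again
\emph{if} $p$ is non-degenerate, and that planar initial data do not develop corners in finite
time. Their bounds deteriorate as $t\to\infty$, and they leave the regularity of the wave itself
open, even for a sinusoidal flow.

Three questions therefore remain. (i) For which speeds do waves exist, and are they unique?
(ii) Is the pressure non-degenerate, and how regular is the free boundary? (iii) Is $c_*$ the
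true threshold for fronts? We answer them as follows.

\begin{maintheo}\label{main}
Let $d\geq2$ and $m>0$.
\begin{enumerate}
\item A wave of speed $c$ exists if and only if $c>0$, and it is unique up to $x$-translations.
Its pressure is globally Lipschitz, and $\{p>0\}=\{x>I(y)\}$ for some
$I:\T\to[-\infty,+\infty)$. In this set $p$ is smooth and $p_x>0$. There is $x_0\in\R$ such
that, uniformly as $x\to+\infty$,
\begin{equation}
p=c(x-x_0)+O(1/x),\qquad \nabla p=(c,0)+O(1/x).
\label{eq:asym}
\end{equation}
\item If $c>c_*$, then $I$ is finite and of class $C^\infty$, the pressure is $C^\infty$ in the
closed set $\{x\geq I(y)\}$, and $\inf_{\{p>0\}}p_x>0$. On the free boundary
$$
p_x=\frac{c+\alpha}{1+|\nabla I|^2}.
$$
\item If $0<c\leq c_*$, then either $I$ takes the value $-\infty$, or $\inf_{\{p>0\}}p_x=0$.
\end{enumerate}
\end{maintheo}

\begin{rmk}
The solution constructed in \cite{MNR} is a wave in our sense, so the theorem applies to it. By
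\eqref{eq:asym}, the fractional powers of $x$ allowed in its expansion in \cite{MNR} all have
zero coefficient.
\end{rmk}

The next two results describe the speeds $c\leq c_*$. When $c=c_*$ we have $\beta\geq0$. For
$s\geq0$ let $J_s(y)$ be the connected component of $\{\beta<e^{-s}\}$ containing $y$, which is
empty if $\beta(y)\geq e^{-s}$, and put
$$
\Lambda(y):=\int_0^\infty|J_s(y)|^{1/n}\,ds\in[0,+\infty].
$$
\begin{theo}\label{theo:crit}
Let $c=c_*$. There is $C>0$ such that $-I\leq C\Lambda+C$ on $\T$. If $d=2$, then also
$-I\geq\Lambda/C-C$, and hence the wave has a front if and only if $\sup\Lambda<\infty$.
\end{theo}
For instance, there is a front in any dimension if the minima of $\alpha$ are non-degenerate.
If $d=2$ and $\beta$ has finitely many zeros, on either side of which it is monotone, there is
a front if and only if $\int\log\beta>-\infty$.

For smooth positive functions $\phi$ on $\T$ define
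$$
\Hh[\phi]:=m\Delta\phi+\frac{|\nabla\phi|^2}{\phi}-\alpha,\qquad\text{and let}\qquad
c^\sharp:=\sup_{\phi>0}\ \min_{\T}\Hh[\phi].
$$
\begin{theo}\label{theo:slow}
If $0<c<c_*$, then $I=-\infty$ on $\{c+\alpha<0\}$ and
$$
\frac1{C|x|}\leq\max_yp(x,y)\leq\frac C{|x|}\qquad\text{as }x\to-\infty .
$$
Moreover $0<c^\sharp<c_*$. The wave is positive everywhere if $0<c<c^\sharp$, and its zero set
has non-empty interior if $c>c^\sharp$.
\end{theo}
Two borderline points are not decided here: the converse in Theorem~\ref{theo:crit} when
$d\geq3$, and whether $p$ has zeros at the single speed $c=c^\sharp$.

Section~\ref{sec:comp} contains a comparison principle for weak solutions, valid whatever the
sign of $\beta$. It rests on a Kato inequality of the kind familiar from \cite{Ca}. In
Section~\ref{sec:exist} we construct waves from finite cylinders, and in Section~\ref{sec:inf}
we deduce \eqref{eq:asym} and uniqueness. Both the truncation and the conserved flux used there
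appear in \cite{MNR}.

Section~\ref{sec:FB} treats $c>c_*$. The key observation is that a shift in $y$ changes $\beta$
by a factor close to $1$, which can be compensated by multiplying $p$ by a constant smaller
than $1$. This destroys the ordering at $x=+\infty$, but on a half cylinder it gives monotonicity
in a cone. Comparison with rescaled translates goes back to \cite{CVW}. The passage from a cone
to non-degeneracy has parabolic counterparts in \cite{KZ,LWZ}, and the hodograph transform which
then gives smoothness is that of \cite{DH,Ko}.

Theorems~\ref{theo:crit} and~\ref{theo:slow} are proved in Sections~\ref{sec:crit}
and~\ref{sec:slow}. The first is reminiscent of the Dini-type conditions for extinction with a
degenerate absorption \cite{BHV,BS}. The second involves an indefinite sublinear equation on
$\T$, of the type studied in \cite{BPT,KRU}.

\section{Comparison principle and Harnack inequality}\label{sec:comp}
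We write $\av f(x)=\int_{\T}f(x,y)\,dy$ and $f^*(x)=\max_yf(x,y)$, and we identify functions on
$D$ with their periodic extensions to $\R^d$. A continuous function $u\geq0$ in $H^1_{loc}$ is a
subsolution (resp.\ supersolution) if $\A u\geq0$ (resp.\ $\A u\leq0$) in the sense of
distributions. The same words apply to its pressure. Non-negative constants are solutions.

Since $\beta u^\theta$ is locally bounded, continuous solutions belong to $W^{1,q}_{loc}$ for all
$q<\infty$, and locally bounded families of solutions are relatively compact in $C^0_{loc}$.
Solutions are smooth where they are positive. For smooth positive $u$ we have
$$
\nabla u=u^\theta\nabla p,\qquad \A u=-\frac{u^\theta}{mp}\,\Phi(p).
$$
Hence a barrier $p$ with $p^\kappa\in C^1\cap W^{2,1}_{loc}$ and
$\partial_x(p^\sigma)\in L^1_{loc}$ is a supersolution (resp.\ subsolution) as soon as
$\Phi(p)\geq0$ (resp.\ $\leq0$) a.e.\ in $\{p>0\}$. This covers the positive part of a smooth
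function whose gradient does not vanish on its zero set.

We use two linear facts \cite[Theorems 8.19 and 8.20]{GT}. The first is the strong maximum
principle for $\Delta w-gw_x\geq0$ with $g$ bounded; it applies to any subsolution in its
positive set. The second is the Harnack inequality $\sup_{B_r}w\leq C\inf_{B_r}w$ for
non-negative solutions of $\Delta w=\partial_x(gw)$ in $B_{2r}$, where $C$ depends only on $d$
and $r\|g\|_\infty$.

\begin{theo}[Comparison Principle]\label{theo:comp}
Let $\Omega\subset D$ be an open subset of a half cylinder $\{x<x_1\}$, and let
$u_1,u_2\in C(\overline\Omega)$ be a subsolution and a supersolution in $\Omega$. Assume that
$u_1<u_2$ on $\partial\Omega\cap\operatorname{supp}u_1$ and, if $\Omega$ is unbounded, that
$u_1\to0$ uniformly as $x\to-\infty$. Then $u_1\leq u_2$ in $\Omega$.
\end{theo}
\begin{proof}
\emph{Step 1.} Let $w\in C\cap H^1_{loc}$, $g\in L^\infty_{loc}$, and let $\mu\geq0$ be a Radon
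measure. Then
\begin{equation}
\Delta w-\partial_x(gw)\geq-\mu\quad\Longrightarrow\quad\Delta w_+-\partial_x(gw_+)\geq-\mu .
\label{eq:kato}
\end{equation}
Indeed, test the first inequality with $\zeta H_\eta(w)$, where $0\leq\zeta\in C_c^\infty$ and
$H_\eta(w)=\min(w_+/\eta,1)$. As $|\nabla w|^2-gww_x\geq-g^2w^2/4$ and $w^2H_\eta'(w)\leq\eta$,
we obtain
$$
-\int H_\eta(w)(\nabla w-gw\,e_x)\cdot\nabla\zeta\geq-\int\zeta\,d\mu-C\eta ,
$$
and we let $\eta\to0$.

\emph{Step 2.} Let $u_2^\eps=\max(u_2,\eps)$. We shall use
$|a^\theta-b^\theta|\leq|a-b|\max(a,b)^{\theta-1}$. Applying \eqref{eq:kato} to $u_2-\eps$, with
$\mu=-\A u_2$, shows that $\mu_\eps:=\A u_2^\eps-\A u_2$ is non-negative. Clearly $\mu_\eps\to0$
in the sense of distributions. Since $\A u_1-\A u_2^\eps\geq-\mu_\eps$, we may apply
\eqref{eq:kato} to $u_1-u_2^\eps$. Letting $\eps\to0$ we find that, in $\Omega$,
$$
\nu:=\Delta w-\partial_x(\beta W)\geq0,\qquad\text{where}\quad w=(u_1-u_2)_+,\quad
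W=(u_1^\theta-u_2^\theta)_+ .
$$

\emph{Step 3.} The closure of $G=\{u_1>u_2\}$ does not meet $\partial\Omega$, so this inequality
holds in $D$ once $w$ and $W$ are extended by zero. Both vanish for $x\geq x_1$ and tend to $0$
as $x\to-\infty$. Testing with cut-off functions of $x$ shows that $\nu$ has zero mass, hence
$\nu=0$. Thus $\Delta w=\partial_x(gw)$, with $|g|\leq\|\beta\|_\infty u_1^{\theta-1}$ in $G$ and
$g=0$ elsewhere. If $u_1$ were positive at a point of $\partial G$, the Harnack inequality would
force $w$ to vanish near that point, which is impossible. So $u_1=0$ on $\partial G$. If
$G\neq\emptyset$, then $u_1$ attains its positive maximum over $\overline G$ inside $G$. By the
strong maximum principle the set of maximum points is open and closed in $D$, a contradiction.
\end{proof}

\begin{lem}\label{lem:harnack}
There is $C_0=C_0(m,d)$ such that, if $u$ is a solution in $B_{2r}\subset\R^d$ and
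$|\beta|\leq b$ there, with $b>0$, then
$$
\sup_{B_r}p\leq C_0\Big(\inf_{B_r}p+br\Big).
$$
\end{lem}
\begin{proof}
The function $w=u+(br)^\kappa$ solves $\Delta w=\partial_x(gw)$ with $g=\beta u^\theta/w$, and
$|g|\leq bw^{\theta-1}\leq1/r$. Apply the Harnack inequality to $w$.
\end{proof}

\begin{cor}\label{cor:lip}
The pressure of a solution on $D$ is globally Lipschitz, and $|D^2p|\leq C/p$ in $\{0<p\leq3\}$.
\end{cor}
\begin{proof}
Let $p(X)>0$, $b=\|\beta\|_\infty$ and $r=p(X)/(2C_0b)$. Lemma~\ref{lem:harnack} gives
$br\leq p\leq Cbr$ in $B_r(X)$. The function $(br)^{-\kappa}u(X+r\,\cdot)$ therefore lies between
two positive constants in $B_1$, and it solves \eqref{eq:u} with $\beta$ replaced by
$\beta(X+r\,\cdot)/b$. Interior elliptic estimates give $|\nabla p(X)|\leq Cb$, and also
$|D^2p(X)|\leq C/r$ when $r$ is bounded.
\end{proof}

\section{Waves on the infinite cylinder}\label{sec:exist}
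Averaging \eqref{eq:u} in $y$ shows that, for a solution on a section of the cylinder, the flux
$$
\F:=\av u'-\av{\beta u^\theta}
$$
does not depend on $x$.
\begin{lem}\label{lem:ends}
Let $u$ be a solution on a half cylinder, and assume that $u^*(x)\to\ell<\infty$ at its infinite
end. Then $u\to\ell$ uniformly at that end, and $\F=-c\ell^\theta$.
\end{lem}
\begin{proof}
Any limit of translates of $u$ towards that end is a solution on $D$ whose maximum on every
section is $\ell$. It is identically $\ell$, by the strong maximum principle if $\ell>0$. To
compute $\F$, integrate it over unit intervals going to infinity and use $\av\beta=c$.
\end{proof}

\begin{prop}\label{prop:exist}
There is a wave of speed $c$ for every $c>0$.
\end{prop}
\begin{proof}
Fix $B,L>1$. The Schauder fixed point theorem gives a solution, continuous up to the boundary, of
$$
\Delta u=\partial_x\big(\beta\min(u_+,B)^\theta\big)\quad\text{in }(-L,0)\times\T,\qquad
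u(-L,\cdot)=0,\quad u(0,\cdot)=B.
$$
Testing with $u_-$ and $(u-B)_+$ gives $0\leq u\leq B$, so that $u$ solves \eqref{eq:u}.
Comparison with constants shows that $u^*$ is non-decreasing. Evaluating the flux at $x=-L$, and
then integrating it over $(-1,0)$, we get $0\leq\F\leq B+\|\beta\|_\infty B^\theta$. In
particular $\av u$ is Lipschitz uniformly in $L$.

Let $L\to\infty$ along a subsequence. The limit $u_B$ is a solution in $\{x<0\}$, with $u_B^*$
non-decreasing, $\F\geq0$ and $\av{u_B}(0^-)=B$. By Lemma~\ref{lem:ends} we have
$\F=-c\ell^\theta$, where $\ell=u_B^*(-\infty)$. As $c>0$, this forces $\ell=0$ and $\F=0$.

Jensen's inequality now gives $|\av{u_B}'|\leq\|\beta\|_\infty\av{u_B}^\theta$, so
$\av{u_B}^{1-\theta}$ is Lipschitz uniformly in $B$. Translate $u_B$ so that $\av{u_B}(0)=1$. As
$B\to\infty$ the right end of its domain goes to $+\infty$, and $u_B$ stays locally bounded by
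Lemma~\ref{lem:harnack}. A subsequence converges to a solution $u$ on $D$ with $\av u(0)=1$,
$u^*$ non-decreasing and $\F=0$. Lemma~\ref{lem:ends} shows that $u\to0$ as $x\to-\infty$.
\end{proof}

\section{Behavior at infinity and uniqueness}\label{sec:inf}
\begin{prop}\label{prop:asym}
If $u$ is a wave of speed $c$, then $c>0$ and \eqref{eq:asym} holds.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ends}, $\F=0$. By comparison with constants, $u^*$ increases to some
$\ell\in(0,+\infty]$. Then $u\to\ell$ uniformly as $x\to+\infty$: this follows from
Lemma~\ref{lem:ends} if $\ell<\infty$, and from Corollary~\ref{cor:lip} if $\ell=\infty$. Let
$0<k<\ell$ and $u_k=\min(u,k)$. Testing \eqref{eq:u} with $(k-u_k)\zeta(x)$ gives
$$
\int\zeta|\nabla u_k|^2=\frac12\int(k-u_k)^2\zeta''
-\int\beta\Big(\frac{u_k^{1+\theta}}{1+\theta}+u_k^\theta(k-u_k)\Big)\zeta' .
$$
Take $\zeta=1$ on $[-R,R]$, with transitions of fixed shape, and let $R\to\infty$. We obtain
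$$
\frac{ck^{1+\theta}}{1+\theta}=\int_D|\nabla u_k|^2>0 .
$$
Hence $c>0$. Lemma~\ref{lem:ends} and $\F=0$ then exclude $\ell<\infty$.

Write $P=\av p$ and $p^\perp=p-P$. Then $P\to\infty$, while $p^\perp$ and $\nabla p$ are bounded.
For large $x$ the identity $\F=0$ reads $\av{p^\sigma(p_x-\beta)}=0$, so that
\begin{equation}
P'-c=\big\langle\big(1-(p/P)^\sigma\big)(p_x-\beta)\big\rangle
=O\Big(\frac{\|p^\perp(x,\cdot)\|_\infty}{P}\Big).
\label{eq:P}
\end{equation}
It follows that $P\sim cx$. By \eqref{eq:p}, $\Delta p=O(1/x)$, and hence
$\Delta p^\perp=O(1/x)$. By the Poincar\'e inequality, the bounded function
$N(x)=\|p^\perp(x,\cdot)\|_{L^2}$ satisfies $N''\geq4\pi^2N-C/x$ wherever it is positive.
Comparing it with $C'/x+\eps e^x$ gives $N=O(1/x)$. Interior estimates then give
$|p^\perp|+|\nabla p^\perp|=O(1/x)$. Going back to \eqref{eq:P} we find $P'=c+O(x^{-2})$, and
\eqref{eq:asym} follows.
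\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}, part 1]
Only uniqueness and monotonicity remain. Let $p_1,p_2$ be waves of speed $c$, translated so that
$x_0=0$ for both, and let $\tau>0$. By \eqref{eq:asym}, $p_1(R,y)<p_2(R+\tau,y)$ for all large
$R$. Theorem~\ref{theo:comp} in $\{x<R\}$ gives $p_1(x,y)\leq p_2(x+\tau,y)$ on $D$. Letting
$\tau\to0$ and exchanging the two waves, we get $p_1=p_2$. The same inequality shows that $p$ is
non-decreasing in $x$. So $\{p>0\}$ has the form $\{x>I(y)\}$, and it is connected. In this set
$u_x\geq0$ solves
\begin{equation}
\Delta u_x=\partial_x\Big(\frac{\sigma\beta}{p}\,u_x\Big),
\label{eq:ux}
\end{equation}
and it is positive by the Harnack inequality and \eqref{eq:asym}.
\end{proof}

From now on the wave is translated so that $p>0$ and $p_x\geq c/2$ for $x\geq0$. Constants may
depend on $m,d,c,\alpha$ and on this normalization.

\section{The free boundary for $c>c_*$}\label{sec:FB}
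We prove here part 2 of Main Theorem~\ref{main}. The first lemma holds for every speed.
\begin{lem}\label{lem:slide}
Let $\lambda>0$, $\tau\in\R$ and $\eta\in\R^n$ be such that
$\lambda\beta(y+\eta)\leq\beta(y)$ for all $y$, and set
$\tilde p(x,y)=\lambda p(x+\tau,y+\eta)$. If $p<\tilde p$ on $\{x=0\}$, then $p\leq\tilde p$ in
$\{x\leq0\}$.
\end{lem}
\begin{proof}
The function $\tilde u=(\tilde p/\kappa)^\kappa$ solves
$\Delta\tilde u=\lambda\beta(y+\eta)\,\partial_x(\tilde u^\theta)$, and
$\partial_x(\tilde u^\theta)$ is a non-negative measure. So $\A\tilde u\leq0$, and
Theorem~\ref{theo:comp} applies.
\end{proof}
In the rest of this section $c_0:=\min\beta>0$.

\subsection{Lipschitz regularity}
\begin{prop}\label{prop:cone}
There is $M\geq1$ such that $|\nabla_yp|\leq Mp_x$ in $\{p>0\}$. The function $I$ is finite and
$M$-Lipschitz.
\end{prop}
\begin{proof}
Let $K$ be the Lipschitz constant of $\log\beta$, and choose $M\geq1$ so that
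$Mp_x>Kp+|\nabla_yp|$ on $\{x=0\}$. For small $\eta\neq0$, Lemma~\ref{lem:slide} applies with
$\lambda=e^{-K|\eta|}$ and $\tau=M|\eta|$. Differentiating its conclusion at $\eta=0$ gives
$|\nabla_yp|\leq Mp_x$ in $\{p>0,\ x\leq0\}$. After increasing $M$, this also holds for $x\geq0$.
As $p$ is Lipschitz, it follows that
\begin{equation}
p(x,y)\leq p(x+M|\eta|,y+\eta)\qquad\text{for all }x,y,\eta .
\label{eq:cone}
\end{equation}
Finally, $c_0(x+R)_+$ is a supersolution, and for large $R$ it exceeds $p$ on $\{x=0\}$. So
$I\geq-R$ by Theorem~\ref{theo:comp}, and \eqref{eq:cone} shows that $I$ is $M$-Lipschitz.
\end{proof}

\subsection{Non-degeneracy}
\begin{prop}\label{prop:nondeg}
We have $\inf_{\{p>0\}}p_x>0$.
\end{prop}
\begin{proof}
Move the origin to a point of the free boundary, so that $p=0$ where $x\leq-M|y|$. For $r<1/4$
let
$$
\Omega=\{x<2Mr,\ |y|<r\},\qquad\psi=x-Mr+\frac{3M}r|y|^2 .
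$$
In $\Omega\cap\{\psi>0\}$ we have $\Phi(k\psi)\geq k\big(c_0-k(24mnM^2+36M^2+1)\big)$. Fix $k>0$
so that the right-hand side is non-negative; then $k\psi_+$ is a supersolution in $\Omega$.
Moreover $\psi\geq Mr$ on $\partial\Omega\cap\operatorname{supp}p$. If $p(3Mr,0)<kMr$, then
$p<kMr$ in $\overline\Omega$ by \eqref{eq:cone}, and Theorem~\ref{theo:comp} gives
$p\leq k\psi_+$. This is impossible, because $\psi_+$ vanishes near the origin. Returning to the
original coordinates, and denoting by $C_1$ the Lipschitz constant of $p$, we have proved that
$$
\frac k3\,t\leq p(I(y)+t,y)\leq C_1t\qquad\text{for }0<t\leq\frac12 .
$$

Let $\rho=k/(6C_1)$. Along the segment from $(I(y)+\rho t,y)$ to $(I(y)+t,y)$ the pressure
increases by at least $kt/6$, so $p_x\geq k/6$ at some point of it. In a neighborhood of the
segment of width comparable to $t$, the pressure is comparable to $t$, so the coefficient in
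\eqref{eq:ux} is $O(1/t)$. A Harnack chain of bounded length for $u_x=u^\theta p_x$ now bounds
$p_x(I(y)+t,y)$ from below, uniformly in $y$ and $t\leq1/2$. In $\{x\geq I(y)+1/2\}$ the bound
follows from $p_x>0$ and \eqref{eq:asym}.
\end{proof}

\subsection{Smoothness}
Define $h$ on $\T\times[0,\infty)$ by $p(h(y,z),y)=z$ for $z>0$, and $h(y,0)=I(y)$. It is
Lipschitz, and smooth for $z>0$. Its gradient $(\nabla_yh,h_z)=(-\nabla_yp/p_x,1/p_x)$ stays in
a compact convex set
$$
\mathcal K=\{\xi=(\xi',\xi_z):\ |\xi'|\leq M,\ 1/C\leq\xi_z\leq C\},
$$
and Corollary~\ref{cor:lip} gives $|D^2h|\leq C/z$ for $z\leq3$. Changing variables in
$\int p^\sigma(\nabla p-\beta e_x)\cdot\nabla\zeta=0$ we obtain
\begin{equation}
\partial_z\big(z^\sigma(Q-\beta)\big)=z^\sigma\Delta_yh,\qquad
Q:=\frac{1+|\nabla_yh|^2}{h_z}.
\label{eq:h}
\end{equation}
Equivalently, $\operatorname{div}\big(z^\sigma(A(\nabla h)+\beta e_z)\big)=0$ with
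$A(\xi)=\big(\xi',-(1+|\xi'|^2)/\xi_z\big)$. The matrix $DA$ is not symmetric, but it is
uniformly elliptic on $\mathcal K$, since
$$
DA(\xi)\eta\cdot\eta=\Big|\eta'-\frac{\eta_z}{\xi_z}\xi'\Big|^2+\frac{\eta_z^2}{\xi_z^2}.
$$
We are led to the linear problem
\begin{equation}
\int z^\sigma(a\nabla w+F)\cdot\nabla\zeta\,dy\,dz=0\qquad
\text{for all }\zeta\in C_c^\infty(\T\times[0,2)).
\label{eq:lin}
\end{equation}
Because $\sigma>0$, when $a\nabla w+F$ is bounded it suffices to check \eqref{eq:lin} for $\zeta$
supported in $\{z>0\}$.

\begin{lem}\label{lem:lin}
Let $w$ be a Lipschitz solution of \eqref{eq:lin}, where $a\eta\cdot\eta\geq\lambda|\eta|^2$ and
$|a|\leq1/\lambda$.
\begin{enumerate}
\item[(a)] There are $\gamma\in(0,1)$ and $C$, depending only on $\lambda,m,d$, such that
$$\|w\|_{C^\gamma(\{z\leq1\})}\leq C(\|w\|_\infty+\|F\|_\infty).$$
\item[(b)] If $a,F\in C^\gamma$, then, with $C$ depending also on $\|a\|_{C^\gamma}$,
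$$\|\nabla w\|_{L^\infty(\{z\leq1\})}\leq C(\|w\|_\infty+\|F\|_{C^\gamma}).$$
\end{enumerate}
\end{lem}
\begin{proof}
Statement (b) is contained in the case $k=1$ of the main theorem of Dong, Jeon and Vita
\cite{DJV}. That theorem bounds the $C^1$ norm up to the boundary for the conormal problem
\eqref{eq:lin}, for any $\sigma>-1$ and any uniformly elliptic $a$, symmetric or not, provided
$a$ and $F$ have Dini mean oscillation.

Statement (a) reduces to the H\"older estimate for homogeneous equations with a Muckenhoupt
$A_2$ weight \cite[Theorem 6.6 and Chapter 15]{HKM}. Choose an integer $N\geq2$ with
$2N>\sigma+1$, so that $\omega=|Z|^{\sigma+1-N}$ is an $A_2$ weight in the variables
$(y,Z,t)\in\R^n\times\R^N\times\R$. Identify $z$ with $|Z|$ and $e_z$ with $Z/|Z|$, and extend
$a$ by the identity in the angular directions. Let $K>0$ with
$K\geq\|F\|_\infty/\sqrt\lambda$. Taking spherical means of test functions, we see that
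$W=w(y,|Z|)+Kt$ solves
$$
\operatorname{div}\left(\omega\begin{pmatrix}a&F/K\\0&1\end{pmatrix}\nabla W\right)=0 .
$$
This matrix has ellipticity constants depending only on $\lambda$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}, part 2]
Let $\gamma$ be given by Lemma~\ref{lem:lin} for the ellipticity constant of $DA$ on
$\mathcal K$. All bounds below are for $z\leq2$; since $h$ is smooth for $z>0$, it is enough to
prove them for $z\leq1$. We show by induction on $k$ that
\begin{equation}
|\nabla\partial_y^\nu h|\leq C\ \text{ for }|\nu|\leq k,\qquad
|D^2\partial_y^\nu h|\leq Cz^{\gamma-1}\ \text{ for }|\nu|<k .
\tag{$H_k$}
\end{equation}
The second bound implies $\nabla\partial_y^\nu h\in C^\gamma$ up to $z=0$. We know $(H_0)$.
Assume $(H_k)$, let $|\nu|=k$, and put $w=\partial_y^\nu h$. A subscript $\eps$ denotes a
difference quotient in a direction $y_i$; the functions $w_\eps$ are Lipschitz and uniformly
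bounded.

If $k=0$, then $w_\eps$ solves \eqref{eq:lin} with
$a=\int_0^1DA(\nabla h+t\eps\nabla h_\eps)\,dt$ and $F=\beta_\eps e_z$. If $k\geq1$, then $w$
solves \eqref{eq:lin} with $a=DA(\nabla h)$ and with a term $F^\nu$ which is a smooth function of
$y$ and of the $\nabla\partial_y^{\nu'}h$, $|\nu'|<k$. So $w_\eps$ solves \eqref{eq:lin} with the
same $a$ and with $F=F^\nu_\eps+a_\eps\nabla w(\cdot+\eps e_i)$. In both cases, the data of the
equation for $w_\eps$ are bounded in $L^\infty$ (resp.\ $C^\gamma$), uniformly in $\eps$, as soon
as all the $\nabla\partial_y^{\nu'}h$ with $|\nu'|\leq k$ are. Lemma~\ref{lem:lin}(a) therefore
gives $\nabla_yw\in C^\gamma$.

On the ball $B$ of radius $z/2$ centered at $(y,z)$, we have
$[\nabla\partial_y^{\nu'}h]_{C^\gamma(B)}\leq Cz^{-\gamma}$ for all $|\nu'|\leq k$. This comes
from $|D^2h|\leq C/z$ if $k=0$, and from $(H_k)$ and the rescaled interior Schauder estimate if
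$k\geq1$. The same estimate, applied to the equation for $\partial_{y_i}w$, gives
$$
|\nabla\nabla_yw|(y,z)\leq C\big(z^{-1}\operatorname{osc}_B\nabla_yw+1\big)\leq Cz^{\gamma-1}.
$$
Next apply $\partial_y^\nu$ to \eqref{eq:h} and integrate from $z=0$. As $\partial_y^\nu Q$ is
bounded,
\begin{equation}
\partial_y^\nu(Q-\beta)=z\int_0^1t^\sigma\Delta_y\partial_y^\nu h(y,tz)\,dt=O(z^\gamma).
\label{eq:Q}
\end{equation}
Hence
$\partial_z\partial_y^\nu Q=\Delta_yw-\sigma z^{-1}\partial_y^\nu(Q-\beta)=O(z^{\gamma-1})$.
Since $h_z=(1+|\nabla_yh|^2)/Q$ and $Q$ is bounded below, we get $w_{zz}=O(z^{\gamma-1})$. Thus
$|D^2w|\leq Cz^{\gamma-1}$, and in particular $\nabla w\in C^\gamma$. Now
Lemma~\ref{lem:lin}(b) bounds $\nabla w_\eps$ uniformly in $\eps$, and $(H_{k+1})$ is proved.

Every $\partial_y^\nu h$ is therefore $C^1$ up to $z=0$. Suppose that, for some $J\geq1$, the
$\partial_y^\nu\partial_z^jh$ are continuous up to $z=0$ for all $\nu$ and all $j\leq J$. By
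\eqref{eq:Q} so are the $\partial_y^\nu\partial_z^jQ$, and by $h_z=(1+|\nabla_yh|^2)/Q$ so are the
$\partial_y^\nu\partial_z^{j+1}h$. Hence $h\in C^\infty(\T\times[0,\infty))$. As $h_z>0$, this
gives the smoothness of $I$, and that of $p$ in $\{x\geq I(y)\}$. Finally $Q=\beta$ at $z=0$,
which is the stated free boundary condition.
\end{proof}

\section{The critical speed}\label{sec:crit}
We shall use the following classical dead core lemma, in dimensions $d$ and $n$.
\begin{lem}\label{lem:dead}
Let $\delta_0=[2\kappa(2\kappa+d-2)]^{-1}$ and $b>0$. Assume that $w$ is continuous on
$\overline{B_r(X_0)}$, that $0\leq w\leq(\delta_0br^2)^\kappa$, and that $w$ is smooth and
satisfies $\Delta w\geq bw^\theta$ where it is positive. Then $w(X_0)=0$.
\end{lem}
\begin{proof}
The $C^2$ function $\bar w=(\delta_0b|X-X_0|^2)^\kappa$ satisfies
$\Delta\bar w\leq b\bar w^\theta$, and $w\leq\bar w$ on the boundary. So $w-\bar w$ cannot have a
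positive maximum.
\end{proof}

In this section $c=c_*$. Since $\beta\geq0$ is smooth, $|\nabla\beta|^2\leq C\beta$, so that
$\sqrt\beta$ is Lipschitz, with constant $K$ say. Fix a large $s_0$, and for $y\in\T$ and
$j\geq0$ set
$$
s_j=4^js_0,\qquad\eps_j=e^{-s_j},\qquad r_j=\frac{\sqrt{\eps_j}}{2K},\qquad
J_j=J_{s_j}(y),\qquad\ell_j=|J_j|^{1/n}.
$$
The conditions imposed on $s_0$, among them $\eps_0<\max\beta$, will not depend on $y$. The sets
$\{\beta\geq\eps_j\}$ and $\{\beta\leq\eps_j/4\}$ are at distance at least $r_j$ from each other.
Since $|J_s(y)|$ is non-increasing in $s$, we have
$\sum_js_j\ell_j\leq s_0+\frac43\Lambda(y)$.

\begin{proof}[Proof of Theorem~\ref{theo:crit}]
\emph{Upper bound.} Choose $M$ with $Mp_x>p$ on $\{x=0\}$. As $\beta\geq0$,
Lemma~\ref{lem:slide} applies with $\eta=0$, $\lambda=e^{-t}$ and $\tau=Mt$, for small $t>0$. So
$Mp_x\geq p$ for $x\leq0$, and with $\mu=\sigma/M$ we have
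\begin{equation}
u_x\geq\frac\kappa Mu,\qquad\Delta u\geq\mu\beta u^\theta\qquad\text{in }\{u>0,\ x\leq0\}.
\label{eq:abs}
\end{equation}
We take $s_0$ so large that $\eps_j^3\leq\delta_0\mu\eps_jr_j^2/4$ for all $j$. Then
Lemma~\ref{lem:dead} has the following consequence.
\begin{itemize}
\item[$(*)$] If $0\leq w\leq\eps_j^{3\kappa}$ is continuous in $\{x\leq-X\}$, and satisfies
$\Delta w\geq\mu\beta w^\theta$ where it is positive, then $w=0$ on
$\{x\leq-X-r_j\}\times\{\beta\geq\eps_j\}$.
\end{itemize}
Since $u\to0$ at $-\infty$, $(*)$ gives $X_0>0$, independent of $y$, such that $u\leq1$ for
$x\leq-X_0$ and $u=0$ on $\{x\leq-X_0\}\times\{\beta\geq\eps_0\}$.

Suppose that $J_j\neq\emptyset$ and that $u=0$ on $\{x\leq-X_j\}\times\partial J_j$, for some
$X_j\geq X_0$. Then $w=u\mathbf 1_{\R\times J_j}$ is continuous, subharmonic and non-decreasing
in $x$ in $\{x\leq-X_j\}$. We claim that
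$$
w^*(x-C\ell_j)\leq\tfrac12w^*(x)\qquad\text{for }x\leq-X_j .
$$
Let $R=(4/|B_1|)^{1/n}\ell_j$, where $B_1$ is the unit ball of $\R^d$. If $R\leq1/2$, then
$\R\times J_j$ fills at most half of any ball of radius $R$, and the claim follows from the mean
value inequality. If $R>1/2$, it follows from the first inequality in \eqref{eq:abs}.

Iterating the claim, we get $w\leq\eps_{j+1}^{3\kappa}$ for $x\leq-X_j-C's_j\ell_j$. By $(*)$,
$$
u=0\quad\text{on }\{x\leq-X_{j+1}\}\times\big(J_j\cap\{\beta\geq\eps_{j+1}\}\big),\qquad
X_{j+1}:=X_j+C's_j\ell_j+r_{j+1}.
$$
The set $J_j\cap\{\beta\geq\eps_{j+1}\}$ contains $\partial J_{j+1}$ if $J_{j+1}\neq\emptyset$,
and it contains $y$ otherwise. So the construction either stops at some $j\geq0$ with
$u(-X_j,y)=0$, or goes on for ever with $u(-X_j,y)\leq\eps_j^{3\kappa}$ for all $j$. In both
cases
$$
-I(y)\leq\sup_jX_j\leq C\Lambda(y)+C .
$$

\emph{Lower bound for $d=2$.} Each non-empty $J_j$ is an arc $(a_j,a_j+\ell_j)$. Let
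$N\in\{-1,0,1,\dots,\infty\}$ be the supremum of the indices $j$ such that
$\beta(y)\leq\eps_j/4$, with $N=-1$ if there are none. The set $J_s(y)$ is empty for
$s\geq s_{N+1}+\log4$, so
\begin{equation}
\Lambda(y)\leq s_0+\log4+3\sum_{j\leq N}s_j\ell_j .
\label{eq:Lambda}
\end{equation}
Put $x_0=0$ and $x_{j+1}=x_j-s_j\ell_j/(8\pi)$. We show by induction that
$p(x_j,\cdot)\geq e^{-s_j/4}$ on $\overline{J_j}$ for $j\leq N$. For $j=0$ this holds if $s_0$ is
large. Assume it for some $j\leq N$. With $k=\pi/\ell_j\geq\pi$, consider in the half strip
$\{x<x_j\}\times J_j$ the harmonic function
$$
\psi(x,y')=e^{-s_j/4}e^{k(x-x_j)}\sin\big(k(y'-a_j)\big)-\frac{\eps_j}k .
$$
Where $\psi\geq0$ we have $|\nabla\psi|=ke^{-s_j/4}e^{k(x-x_j)}\geq\eps_j\geq\beta$, hence
$\Phi(\psi)=\beta\psi_x-|\nabla\psi|^2\leq0$. So $\psi_+$ is a subsolution. Moreover $\psi<0$ on
the lateral sides and for very negative $x$, and $\psi<p$ at $x=x_j$. Theorem~\ref{theo:comp}
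gives $p\geq\psi$.

If $y'\in J_j$ and $\beta(y')\leq\eps_j/4$, then $y'$ is at distance at least $r_j$ from
$\partial J_j$, so that $\sin(k(y'-a_j))\geq2r_j$. For large $s_0$ we conclude that
$$
p(x_{j+1},y')\geq K^{-1}e^{-7s_j/8}-e^{-s_j}\geq e^{-s_j}=e^{-s_{j+1}/4}.
$$
This applies to every $y'\in\overline{J_{j+1}}$, which completes the induction. It also applies
to $y'=y$, so that $I(y)<x_{j+1}$ for all $j\leq N$. Therefore
$-I(y)\geq\frac1{8\pi}\sum_{j\leq N}s_j\ell_j$, and \eqref{eq:Lambda} concludes the proof.
\end{proof}

\begin{rmk}
We always have $\Lambda(y)\leq\int_0^\infty|\{\beta<e^{-s}\}|^{1/n}ds$. This integral is finite
if the minima of $\alpha$ are non-degenerate, and for $d=2$ it equals $\int\log_+(1/\beta)$. If
$d=2$ and $\beta$ is monotone on either side of each of its finitely many zeros $y_i$, then
$\{\beta<e^{-s}\}=\bigcup_iJ_s(y_i)$ for large $s$, so that
$\int\log_+(1/\beta)\leq C+\sum_i\Lambda(y_i)$. This proves the statements following
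Theorem~\ref{theo:crit}. For example, if $\beta=\exp(-|y|^{-\nu})$ near its only zero, there is a
front exactly when $\nu<1$.
\end{rmk}

\begin{proof}[Proof of Main Theorem~\ref{main}, part 3]
The case $c<c_*$ is contained in Theorem~\ref{theo:slow}, proved below. Let $c=c_*$ and
$\beta(y_0)=0$. If $I(y_0)$ is finite, Lemma~\ref{lem:harnack} with $b=Cr^2$ gives $p\leq Cr^3$
in the ball of radius $r$ centered at $(I(y_0),y_0)$. Hence $\inf_{\{p>0\}}p_x=0$.
\end{proof}

\section{Slow waves}\label{sec:slow}
For $\phi=\phi(y)>0$ and $\tau=\xi-x>0$, where $\xi$ is a constant, a direct computation gives
\begin{equation}
\Phi\Big(\frac\phi\tau\Big)=\frac\phi{\tau^2}\Big(c-\Hh[\phi]-(2m+1)\frac\phi{\tau^2}\Big).
\label{eq:sep}
\end{equation}
\begin{lem}\label{lem:sep}
Let $p$ be the wave of speed $c>0$, and let $\phi$ be smooth and positive on $\T$.
\begin{enumerate}
\item If $\Hh[\phi]\geq c$, there is $\xi>0$ such that $p\geq\phi/(\xi-x)$ for $x\leq0$.
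\item If $\Hh[\phi]<c$, there is $\xi<0$ such that $p\leq\phi/(\xi-x)$ for all sufficiently
negative $x$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case $\phi/(\xi-x)$ is a subsolution, and for large $\xi$ it lies below $p$ on
$\{x=0\}$. In the second case it is a supersolution in $\{x<\xi-R\}$, for some $R$ independent of
$\xi$. As $p\to0$ at $-\infty$, we can choose $\xi$ so that $p<\phi/R$ on $\{x=\xi-R\}$. In both
cases Theorem~\ref{theo:comp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:slow}]
\emph{Step 1: the tail.} Let $\beta\leq-b<0$ on a small ball $B_r(y_1)$, and let
$\phi=\delta(r^2-|y-y_1|^2)_+$ with $\delta=b/(2mn)$. Then $\Hh[\phi]\geq c$ in $B_r(y_1)$, so
$\phi/(\xi-x)$ is a subsolution by \eqref{eq:sep}. As in Lemma~\ref{lem:sep}, it lies below $p$
in $\{x\leq0\}$ if $\xi$ is large. This gives $I(y_1)=-\infty$ and the lower bound on
$\max_yp$.

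Next, let $\chi_1,\chi_2$ solve $m\Delta\chi_1=\alpha$ and
$m\Delta\chi_2=\av{|\nabla\chi_1|^2}-|\nabla\chi_1|^2$ on $\T$. As $R\to\infty$,
\begin{equation}
\Hh[R+\chi_1+\chi_2/R]=\av{|\nabla\chi_1|^2}R^{-1}+O(R^{-2}).
\label{eq:largeR}
\end{equation}
Lemma~\ref{lem:sep} thus gives the upper bound on $\max_yp$, and \eqref{eq:largeR} also shows
that $c^\sharp>0$. Evaluating $\Hh[\phi]$ at a maximum of $\phi$ gives $c^\sharp\leq c_*$. If
$0<c<c^\sharp$, the first part of Lemma~\ref{lem:sep} shows that $p>0$ everywhere.

\emph{Step 2: the profile at $c^\sharp$.} If $\Hh[\phi_1]>\Hh[\phi_2]$ on $\T$, then
$\phi_1\leq\phi_2$, as one sees at a positive maximum of $\phi_1-\phi_2$. In the variable
$f=(\phi/\kappa)^\kappa$, the equation $\Hh[\phi]=\lambda$ reads
\begin{equation}
\Delta f=\sigma(\lambda+\alpha)f^\theta .
\label{eq:f}
\end{equation}
For $c^\sharp/2<\lambda<c^\sharp$, the definition of $c^\sharp$ provides a positive strict
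subsolution, and \eqref{eq:largeR} provides a strict supersolution independent of $\lambda$. They
are ordered. So \eqref{eq:f} has positive solutions $f_\lambda=(\phi_\lambda/\kappa)^\kappa$,
bounded uniformly in $\lambda$. Along a sequence $\lambda\uparrow c^\sharp$ they converge in
$C^2$ to a solution $f=(\phi/\kappa)^\kappa\geq0$ of \eqref{eq:f} with $\lambda=c^\sharp$.

We claim that $\min f=0$. Otherwise $\phi$ is smooth, positive and non-constant, and the
linearization of $\Hh$ at $\phi$ is
$$
\mathcal Lg=m\Delta g+2\frac{\nabla\phi}\phi\cdot\nabla g-\frac{|\nabla\phi|^2}{\phi^2}\,g .
$$
It is invertible, by the maximum principle and the Fredholm alternative. If $\mathcal Lg=1$, then
$\Hh[\phi+tg]=c^\sharp+t+O(t^2)$, which contradicts the definition of $c^\sharp$.

At a minimum point of $f_\lambda$ we have $\lambda+\alpha\geq0$. Passing to the limit, we find
$y_0$ such that
$$
\phi(y_0)=0,\qquad c^\sharp+\alpha(y_0)\geq0 .
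$$
If $c^\sharp$ were equal to $c_*$, then $f$ would be subharmonic, hence constant, hence zero. For
$\lambda$ close to $c^\sharp$, Lemma~\ref{lem:dead} would then force $f_\lambda$ to vanish at a
maximum point of $\alpha$. This is absurd, so $c^\sharp<c_*$.

\emph{Step 3: zeros for $c>c^\sharp$.} Let $b=(c-c^\sharp)/2$, and choose $r<1/4$ so that
$|\alpha(y+\eta)-\alpha(y)|\leq b$ whenever $|\eta|\leq2r$. Then $\beta\geq b$ on $B_{2r}(y_0)$,
and $\Hh[\phi_\lambda(\cdot+\eta)]<c$ for all such $\eta$. Lemma~\ref{lem:sep} and the uniform
convergence of $\phi_\lambda$ give, for each such $\eta$,
$$
\limsup_{x\to-\infty}\ \max_y\big(|x|p(x,y)-\phi(y+\eta)\big)\leq0 .
$$
Since $\phi$ is continuous and vanishes at $y_0$, it follows by compactness that $|x|p\to0$ as
$x\to-\infty$, uniformly on $\overline{B_{2r}(y_0)}$.

For $y_1\in B_r(y_0)$ and $x_1\leq-2$, consider in $\Omega=\{x<x_1+r,\ |y-y_1|<r\}$ the barrier
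$$
\bar p=\frac{k\psi}{|x|},\qquad\psi=|y-y_1|^2+(x-x_1)_+^2 .
$$
We have $\bar p_x\geq k\psi/x^2$ and $m\bar p\Delta\bar p+|\nabla\bar p|^2\leq Ck^2\psi/x^2$, with
$C=C(m,d)$. So $\bar p$ is a supersolution for $k=b/C$. On $\partial\Omega$ we have
$\psi\geq r^2$, and therefore $p<\bar p$ if $x_1$ is sufficiently negative, independently of
$y_1$. Theorem~\ref{theo:comp} gives $p\leq\bar p$ in $\Omega$. Hence $p$ vanishes on
$\{x\leq x_1\}\times B_r(y_0)$.
\end{proof}

\end{document}
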